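\documentclass[prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\E{\mathbb E}
\def\qed{\hfill$\Box$}
\def\tq{\tilde q}

\begin{document}

\title{The Extended Variational Principle at Finite Size:\\ Hierarchical Structures Are Not Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the Parisi formula, hierarchical overlap structures saturate the variational principle of Aizenman, Sims and Starr as the number $M$ of cavity spins tends to infinity. We show that this can fail at finite $M$. For every convex finite mixture, no hierarchical structure, whatever its weights, brings the cavity functional more than $O(1/M)$ below the Parisi value. The unrestricted infimum, on the other hand, inherits any larger power-law correction of the free energy. For the zero-field SK model at $\beta>1$ it is strictly below the hierarchical infimum for a set of $M$ of upper density one. For $\beta\le1$, and only then, the principle is exact for this model with a single cavity spin. A version with free self-overlap gives the finite-volume SK pressure up to $O(M^{-1}\log M)$ at every temperature and field.
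\end{abstract}

\maketitle

\noindent{\em Introduction\qquad}
At low temperature a mean-field spin glass has many states of nearly equal free energy, and a theory of this phase has to say how they are arranged. For the Sherrington--Kirkpatrick (SK) model \cite{SK}, Parisi's answer is that they sit on a tree \cite{P,MPV}. Guerra \cite{Gue} proved that this ansatz bounds the pressure from above.

Aizenman, Sims and Starr \cite{ASS} placed that bound in a wider scheme. They couple $M$ cavity spins to an arbitrary weighted family of states and obtain an upper bound $G_M$ on the pressure $P_M$ of $M$ spins. The infimum of $G_M$ lies between $P_M$ and the Parisi value, and it converges to the limiting pressure $P$. They asked whether a family which is not hierarchical could give a better bound.

As $M\to\infty$ the answer is no. Talagrand \cite{Tal} proved that $P$ is the Parisi value, and Panchenko \cite{Pan1,Pan2} proved ultrametricity for perturbed models and used it in the cavity scheme. The studies of the functional in \cite{Gue2,ArCh} also concern limiting structures. At finite $M$ the best information known to us is indirect. Aronow and Lopatto \cite{AL} recently bounded $P-P_M$ above and below by powers of $M$ in the low-temperature, zero-field SK model. This confines the infimum to a window of width $O(M^{-2/3})$ below $P$. It does not say where in the window the infimum lies, or whether it differs from $P$.

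Here we show that at finite $M$ the answer is yes. Two estimates, valid at every temperature and field, give this. The first says that all hierarchical structures stay above $P-O(1/M)$. The second reduces the error in the cavity argument of \cite{ASS} from $O(M/N)$ to $O(1/N)$, where $N$ is the size of the reservoir, so that $M$ may be proportional to $N$. We also find the exact range of temperatures in which the limit $M\to\infty$ can be dropped for the zero-field SK model, and we give a variational principle which follows $P_M$ rather than $P$.

\medskip
\noindent{\em The model\qquad}
We absorb the temperature into the couplings and the field. Let
\[
f(q)=\sum_{r=2}^p c_rq^r,\qquad c_r\ge0,
\]
be convex on $[-1,1]$. Put $\theta(q)=qf'(q)-f(q)$ and $L=f''(1)=\max_{[-1,1]}|f''|$. Let $K_N$ be the centered Gaussian process on $\{\pm1\}^N$ with covariance $Nf(q_{\sigma,\sigma'})$, where $q_{\sigma,\sigma'}=\sigma\cdot\sigma'/N$. Set
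\[
Q_N=\E\log\sum_\sigma e^{K_N(\sigma)+h\sum_i\sigma_i},\qquad P_N=Q_N/N,\qquad P=\lim_{N\to\infty}P_N .
\]
The SK model is $f(q)=\beta^2q^2/2$. In law its $K_N$ differs from $\beta N^{-1/2}\sum_{i<j}J_{ij}\sigma_i\sigma_j$ by a centered variable not depending on $\sigma$, which does not affect $Q_N$.

Besides the bounds of \cite{ASS}, we use two known results. The first is the Parisi formula \cite{Tal,Pan2}, with the description of its minimizer $\zeta$, a probability measure on $[0,1]$. Write $x(t)=\zeta([0,t])$, and let $\Phi$ solve
\[
\Phi_t=-\tfrac12f''(t)\big(\Phi_{yy}+x(t)\Phi_y^2\big),\qquad \Phi(1,y)=\log2\cosh y .
\]
Then
\begin{equation}\label{parisi}
P=\Phi(0,h)-\frac12\int_0^1tf''(t)x(t)\,dt .
\end{equation}
One has $|\Phi_y|\le1$ and $0\le\Phi_{yy}\le1$. For a Brownian motion $b$, the equation
\begin{equation}\label{sde}
dX=f''x\,m\,dt+\sqrt{f''}\,db,\qquad m(t)=\Phi_y(t,X(t)),\qquad X(0)=h
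\end{equation}
has a strong solution, and $m$ is a martingale with $dm=\sqrt{f''}\,\Phi_{yy}\,db$ \cite{AC,JT}. Put
\[
\Gamma(t)=\E\,m(t)^2,\qquad \Psi(q)=\frac12\int_q^1f''(t)\big(\Gamma(t)-t\big)\,dt .
\]
The measure $\zeta$ is carried by the minimizers of $\Psi$ (Theorem 2 of \cite{Chen}, or Theorem 2 of \cite{Mou}). By Fubini's theorem,
\begin{equation}\label{opt}
\frac12\int_0^1f''(t)x(t)\big(\Gamma(t)-t\big)\,dt=\int\Psi\,d\zeta=\min_{[0,1]}\Psi .
\end{equation}

The second result is Theorem 1.4 of \cite{AL}. For the SK model with $h=0$ and $\beta>1$ there are $c,C>0$ such that, for all large $N$,
\begin{equation}\label{AL}
cN^{-11/12}\le P-P_N\le CN^{-2/3}.
\end{equation}
It is used only in Theorem 2.ii and in the last sentence of Theorem 5.

\medskip
\noindent{\em The Variational Principle at Finite $M$\qquad}
We recall the objects of \cite{ASS} and single out the class to be compared.

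\smallskip
\noindent{\bf Definition (Hierarchical Structures):}
A {\em random overlap structure} (ROSt) $\mu$ is a random countable family of weights $\xi_\alpha>0$ with finite sum, together with a positive semidefinite kernel $\tq_{\alpha,\alpha'}$ with $\tq_{\alpha,\alpha}=1$. It is {\em hierarchical} if almost surely, for all $\alpha,\alpha',\alpha''$,
\[
\tq_{\alpha,\alpha'}\ge0,\qquad \tq_{\alpha,\alpha''}\ge\min\{\tq_{\alpha,\alpha'},\tq_{\alpha',\alpha''}\}.
\]
Nothing is assumed about the weights or the shape of the tree.
\smallskip

Given the structure, let $\eta_1,\dots,\eta_M,\kappa$ be independent centered Gaussian processes, the $\eta_j$ with covariance $f'(\tq_{\alpha,\alpha'})$ and $\kappa$ with covariance $\theta(\tq_{\alpha,\alpha'})$. The cavity functional is
\begin{equation}\label{G}
G_M(\mu)=\frac1M\,\E\log\frac{\sum_\alpha\xi_\alpha\prod_{j=1}^M2\cosh(h+\eta_{j,\alpha})}{\sum_\alpha\xi_\alpha\,e^{\sqrt M\kappa_\alpha}} .
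\end{equation}
Let $I_M$ be its infimum over all ROSt's, and $U_M$ its infimum over the hierarchical ones. Ruelle's cascades \cite{Ru} are hierarchical, and on them $G_M$ is the Parisi functional. Theorem 1 of \cite{ASS} and the Parisi formula therefore give
\[
P_M\le I_M\le U_M\le P .
\]
Our main results locate the two middle terms.

\smallskip
\noindent{\bf Theorem 1}
{\em Let $f$ be as above and let $h$ be real.

{\em i.} For every $M$,
\begin{equation}\label{hier}
0\le P-U_M\le\frac{3f'(1)}{2M}.
\end{equation}

{\em ii.} Let $d_n=\min_{M\le n}(P-I_M)$, so that $0\le d_n\le P-P_n$. There is a constant $C$ depending only on $f$ such that, for every $n$,
\begin{equation}\label{transfer}
n(P-P_n)\le C\Big(1+\log n+\sum_{k=1}^nd_k\Big).
\end{equation}
In particular, if $P-P_n=n^{-\gamma+o(1)}$ with $0<\gamma<1$, then $P-I_M=M^{-\gamma+o(1)}$.}

\smallskip
\noindent{\bf Theorem 2}
{\em Consider the SK model with $h=0$.

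{\em i.} If $\beta\le1$, then $I_M=U_M=P$ for every $M\ge1$.

{\em ii.} If $\beta>1$, then $I_M<P$ for every $M$. More precisely, there are $c,C>0$ such that $cM^{-11/3}\le P-I_M\le CM^{-2/3}$ for all $M$, and there are arbitrarily large $n$ for which
\begin{equation}\label{sep}
I_M\le U_M-c\,n^{-11/12}\qquad\text{for all } M \text{ with }\ Cn^{11/12}\le M\le n .
\end{equation}
Thus $I_M<U_M$ on a set of integers of upper density one.}

\smallskip
Lower bounds on $G_M$ need only be proved for finite, nonrandom structures. Indeed, we may condition on the structure, exhaust its index set by finite subsets, and apply monotone convergence separately to the numerator and the denominator of (\ref{G}).

We use two standard consequences of Gaussian integration by parts \cite{TalB}. Let $H^0,H^1$ be independent centered Gaussian processes on a finite set with fixed weights $w$, and put $H^t=\sqrt{1-t}\,H^0+\sqrt t\,H^1$. Let $D$ be the covariance of $H^1$ minus that of $H^0$, and suppose that $D$ has a constant value $D_{11}$ on the diagonal. Write $\nu_t$ for the expected average over independent replicas from the Gibbs measure proportional to $we^{H^t}$, and let subscripts label the replicas. For any function $\varphi$ of replicas 1 and 2,
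\begin{gather}
\frac d{dt}\,\E\log\sum we^{H^t}=\frac12\big(D_{11}-\nu_t(D_{12})\big),\label{ibp1}\\
\frac d{dt}\,\nu_t(\varphi)=\nu_t\big(\varphi\,(D_{12}-2D_{13}-2D_{23}+3D_{34})\big).\label{ibp2}
\end{gather}

\noindent{\em Proof of Theorem 1\quad}
{\em i.} We bound $\log\cosh$ below by its tangent at the endpoint of (\ref{sde}), as in Mourrat's un-inverted Parisi formula \cite{Mou}. The new step is a coupling which turns one direction of the $M$ cavity fields into a field comparable with $\kappa$.

Fix a finite hierarchical structure. For each $t\in[0,1]$ the relation $\tq_{\alpha,\alpha'}\ge t$ is an equivalence, and its classes form a tree. A Brownian motion on this tree is a family of standard Brownian motions on $[0,1]$, indexed by $\alpha$, such that those of $\alpha$ and $\alpha'$ agree until time $\tq_{\alpha,\alpha'}$ and have independent increments afterwards. Take $M+1$ independent such families, $b=(b_1,\dots,b_M)$ and $W$. We omit the index $\alpha$ when only one branch is involved.

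Along each branch let $X_j,m_j$ solve (\ref{sde}) with noise $b_j$, and write $m=(m_1,\dots,m_M)$. Let $u=m/|m|$, with a fixed unit vector used when $m=0$. Define
\[
dB=(I-uu^{\sf T})\,db+u\,dW,\qquad B(0)=0 .
\]
Before time $\tq_{\alpha,\alpha'}$ the branches $\alpha,\alpha'$ have the same $u$ and the same noise. After that time their noises have independent increments. Hence
\[
d\langle B_j^\alpha,B_k^{\alpha'}\rangle=\delta_{jk}\,{\bf 1}\{t\le\tq_{\alpha,\alpha'}\}\,dt .
\]
These brackets are nonrandom, so the continuous martingales $B_j^\alpha$ are jointly Gaussian. As $f'(0)=0$, we may take $\eta_{j,\alpha}=\int_0^1\sqrt{f''}\,dB_j^\alpha$ in (\ref{G}).

Put $Y_\alpha=\sum_j\log2\cosh(h+\eta_{j,\alpha})$. Since $m_j(1)=\tanh X_j(1)$, convexity gives
\[
Y_\alpha\ge\sum_j\Big[\log2\cosh X_j(1)+m_j(1)\big(h+\eta_{j,\alpha}-X_j(1)\big)\Big]=A_1-A_2+A_3,
\]
where
\begin{gather*}
A_1=\sum_j\log2\cosh X_j(1)-\int_0^1f''(t)x(t)\,m(1)\cdot m(t)\,dt,\\
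A_2=m(1)\cdot\int_0^1\sqrt{f''}\,u\,(u\cdot db),\qquad A_3=m(1)\cdot\int_0^1\sqrt{f''}\,u\,dW .
\end{gather*}

We take the expectation given the whole family $W$. The terms $A_1$ and $A_2$ depend only on $b$. It\^o's formula gives $\E\log2\cosh X_j(1)=\Phi(0,h)+\frac12\int f''x\Gamma\,dt$. With the martingale property, (\ref{parisi}) and (\ref{opt}), this yields
\[
\E A_1=M\Big(\Phi(0,h)-\frac12\int_0^1f''x\,\Gamma\,dt\Big)=M(P-\min\Psi).
\]
By the It\^o isometry,
\[
\E A_2=\int_0^1f''(t)\,\E\sum_j\Phi_{yy}(t,X_j(t))\,u_j(t)^2\,dt\le f'(1).
\]
Finally, $m$ and $u$ are independent of $W$, and $\E[m(1)\cdot u(t)]=\E|m(t)|=:\rho(t)$. Hence
\[
\E[A_3\mid W]=\int_0^1\sqrt{f''}\,\rho\,dW^\alpha=:\kappa'_\alpha .
\]
The function $(Y_\alpha)\mapsto\log\sum_\alpha\xi_\alpha e^{Y_\alpha}$ is convex and increasing, so Jensen's inequality gives
\begin{equation}\label{jensen}
\E\log\sum_\alpha\xi_\alpha e^{Y_\alpha}\ge M(P-\min\Psi)-f'(1)+\E\log\sum_\alpha\xi_\alpha e^{\kappa'_\alpha}.
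\end{equation}

It remains to compare $\kappa'$ with $\sqrt M\kappa$. The $m_j$ are independent and bounded by 1. Thus, when $\Gamma(t)>0$,
\[
M\Gamma-\rho^2={\rm Var}\,|m|\le\E\big(|m|-\sqrt{M\Gamma}\big)^2\le\frac{{\rm Var}\,|m|^2}{M\Gamma}\le\frac{\E\,m_1^4}{\Gamma}\le1 .
\]
The bound $\rho^2\ge M\Gamma-1$ is trivial when $\Gamma(t)=0$. Since $\theta'(t)=tf''(t)$, the covariance of $\kappa'$ minus that of $\sqrt M\kappa$ is $D(\tq_{\alpha,\alpha'})$, where $D(q)=\int_0^qf''(\rho^2-Mt)\,dt$. For every $q\in[0,1]$,
\[
\tfrac12\big(D(1)-D(q)\big)\ge M\Psi(q)-\tfrac12f'(1)\ge M\min\Psi-\tfrac12f'(1).
\]
By (\ref{ibp1}),
\[
\E\log\sum_\alpha\xi_\alpha e^{\kappa'_\alpha}\ge\E\log\sum_\alpha\xi_\alpha e^{\sqrt M\kappa_\alpha}+M\min\Psi-\tfrac12f'(1).
\]
Together with (\ref{jensen}) this gives $MG_M\ge MP-\frac32f'(1)$, which is (\ref{hier}).

\smallskip
{\em ii.} As in \cite{ASS}, the trial structure is a large block of the spin glass itself. The gain over the estimate made there comes from showing that the overlaps of the two blocks differ by only $O(M^{-1/2})$. Asymptotic synchronization of block overlaps is known for perturbed multi-species models \cite{PanMS}. We obtain the rate by exchanging two sites, in a variant of Talagrand's cavity interpolation \cite{TalB}.

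\smallskip
\noindent{\bf Lemma 3}
{\em Let $\Lambda=\lceil\max\{p,400L\}\rceil$. If $n\ge\Lambda M$, there is a ROSt $\mu_{n,M}$ such that}
\begin{equation}\label{cavity}
0\le G_M(\mu_{n,M})-\frac{Q_n-Q_{n-M}}M\le\frac{3L}n .
\end{equation}

To prove the lemma, put $N=n-M$ and $\epsilon=M/n$. Then $\epsilon\le1/2$ and $L\epsilon\le1/400$. Write a configuration of $n$ spins as $(\sigma,\alpha)\in\{\pm1\}^M\times\{\pm1\}^N$. For two configurations, let $R$ and $q$ be the overlaps in the two blocks. Put $\delta=R-q$, so that the total overlap is $\bar q=q+\epsilon\delta$.

The polynomial $Nf(q)-M\theta(q)=\sum_rc_r(n-rM)q^r$ has nonnegative coefficients. It is therefore the covariance of a centered Gaussian process $\hat K$ on $\{\pm1\}^N$. Define $\mu_{n,M}$ by
\[
\xi_\alpha=e^{\hat K(\alpha)+h\sum_i\alpha_i},\qquad \tq=q .
\]
The process $\hat K+\sqrt M\kappa$ has covariance $Nf(q)$, so the expected logarithm of the denominator in (\ref{G}) is exactly $Q_N$. The numerator is the partition function of $n$ spins in the field $h$, with a Gaussian Hamiltonian of covariance
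\[
Nf(q)-M\theta(q)+MRf'(q)=nf(\bar q)-nT,\qquad T:=f(\bar q)-f(q)-(\bar q-q)f'(q).
\]
Here $0\le T\le L\epsilon^2\delta^2/2$, and $T$ vanishes on the diagonal. Let $\nu_t$ belong to the covariance $nf(\bar q)-(1-t)nT$. By (\ref{ibp1}),
\begin{equation}\label{remainder}
MG_M(\mu_{n,M})-(Q_n-Q_N)=\frac n2\int_0^1\nu_t(T)\,dt .
\end{equation}
So (\ref{cavity}) follows once we show that $V:=\nu_t(\delta^2)\le12/M$ for each $t$.

Fix $t$ and write $\nu=\nu_t$. Choose a site $i$ in the first block and a site $j$ in the second. Let $\pi$ exchange them in all replicas, and let $\tau_k$ be the product of the spins of replicas 1 and 2 at site $k$. With $\ell=1/M+1/N$,
\[
\delta\circ\pi=\delta-(\tau_i-\tau_j)\ell .
\]
The variable $z=(\delta+\delta\circ\pi)/2$ is invariant under $\pi$ and satisfies $|\delta-z|\le\ell$. The variable $\varphi=(\tau_i-\tau_j)z$ changes sign under $\pi$. Since $\nu$ is invariant under permutations within each block,
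\begin{equation}\label{V}
V=\nu\big((\tau_i-\tau_j)\delta\big)\le\nu(\varphi)+2\ell .
\end{equation}

Now interpolate between the Hamiltonian of $\nu$ and an independent copy composed with $\pi$. Denote the averages along this path by $\nu^s$, $0\le s\le1$. Then $\nu^0=\nu$ and $\nu^1(\varphi)=-\nu(\varphi)$. As $\bar q$ is invariant under $\pi$, the difference of the two covariances is
\[
D=-(1-t)\,n\,(T\circ\pi-T).
\]
At fixed $\bar q$ we have $\partial T/\partial q=-(\bar q-q)f''(q)$. The exchange moves $q$ by at most $2/N\le4/n$, and along this move $\bar q-q$ stays between $\epsilon\delta$ and $\epsilon\,\delta\circ\pi$. Therefore
\[
|D|\le4L\epsilon\min\{|z|+\ell,\,2\}.
\]

Put $S=\nu(z^2)$. By (\ref{ibp2}), $|\frac d{ds}\nu^s(z^2)|\le64L\epsilon\,\nu^s(z^2)$, and hence $\nu^s(z^2)\le2S$. Applying (\ref{ibp2}) to $\varphi$ and using $|ab|\le(a^2+b^2)/2$ gives
\[
\Big|\frac d{ds}\nu^s(\varphi)\Big|\le64L\epsilon\max_{k\ne k'}\nu^s\big(|z_{12}|(|z_{kk'}|+\ell)\big)\le64L\epsilon\,(3S+\ell^2/2).
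\]
The integral of the derivative over $s$ is $-2\nu(\varphi)$. Since $S\le2V+2\ell^2$, we get
\[
\nu(\varphi)\le192L\epsilon\,V+208L\epsilon\,\ell^2\le0.48\,V+0.52\,\ell^2 .
\]
Insert this in (\ref{V}) and use $\ell\le2/M\le2$. The result is $V\le4\ell+\ell^2\le12/M$, which proves the lemma.

\smallskip
We return to (\ref{transfer}). Put $\Delta_n=n(P-P_n)$ and $d_0=d_1$. For $n\ge\Lambda$, choose $M\le n/\Lambda$ with $P-I_M=d_{\lfloor n/\Lambda\rfloor}$. By Lemma 3 and the monotonicity of $d_k$,
\[
\Delta_n-\Delta_{n-M}\le M\Big(d_{\lfloor n/\Lambda\rfloor}+\frac{3L}n\Big)\le\sum_{j=n-M+1}^n\Big(d_{\lfloor j/\Lambda\rfloor}+\frac{3L}j\Big).
\]
Repeat this step until the size drops below $\Lambda$. Jensen's inequality gives $P_j\ge\log2\cosh h$ and $P\le\log2\cosh h+f(1)/2$, so $\Delta_j\le jf(1)/2$. Thus
\[
\Delta_n\le\tfrac12\Lambda f(1)+3L(1+\log n)+2\Lambda\sum_{k=1}^nd_k ,
\]
which is (\ref{transfer}).

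For $M\le n$, split the sum at $M$. Using $d_k\le P-P_k$ for $k<M$ and $d_k\le P-I_M$ for $k\ge M$, we obtain
\begin{equation}\label{split}
\Delta_n\le C\Big(1+\log n+\sum_{k<M}(P-P_k)+n(P-I_M)\Big).
\end{equation}
Suppose that $P-P_n=n^{-\gamma+o(1)}$, and take $n=\lceil M^{1+a}\rceil$ with $a>0$. All terms on the right but the last are $o(\Delta_n)$, so $P-I_M\ge M^{-\gamma(1+a)+o(1)}$. As $a$ is arbitrary and $I_M\ge P_M$, the last assertion follows. \qed

\medskip
\noindent{\em Proof of Theorem 2\quad}
{\em i.} First, $I_M\ge I_1$. To see this, write $\sqrt M\kappa$ as a sum of $M$ independent copies $\kappa^{(j)}$ of $\kappa$, and replace the factors $e^{\kappa^{(j)}_\alpha}$ by $2\cosh(h+\eta_{j,\alpha})$ one at a time. Each replacement changes the expected logarithm by $G_1$ of a ROSt whose weights include the other $M-1$ factors.

Also $P\le\log2+\beta^2/4$ by Jensen's inequality. It is therefore enough to prove $G_1\ge\log2+\beta^2/4$ for every finite structure. The tool is the following estimate.

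\smallskip
\noindent{\bf Lemma 4}
{\em Let $(v_\alpha)$ be finitely many vectors in $\mathbb R^d$, with positive and possibly random weights $w_\alpha$. Let $g$ be a standard Gaussian vector independent of the weights. Let $\nu$ be the expected replica average for the measure on pairs $(\sigma,\alpha)$, $\sigma=\pm1$, proportional to $w_\alpha e^{\sqrt t\,\sigma g\cdot v_\alpha}$. Then}
\[
\nu\big(\sigma^1\sigma^2\,v^1\!\cdot v^2\big)\le t\,\nu\big((v^1\!\cdot v^2)^2\big).
\]

Indeed, fix the weights and let $\langle\cdot\rangle$ be the Gibbs average. The vector $\langle\sigma v\rangle$ is an odd function of $g$, so its mean is zero. Its Jacobian is $\sqrt t\,\Sigma$, where $\Sigma$ is the Gibbs covariance matrix of $\sigma v$. Since $0\preceq\Sigma\preceq\langle vv^{\sf T}\rangle$, the Gaussian Poincar\'e inequality gives
\[
\E|\langle\sigma v\rangle|^2\le t\,\E\,{\rm tr}\,\Sigma^2\le t\,\E\,{\rm tr}\,\langle vv^{\sf T}\rangle^2 .
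\]
This is the lemma.

\smallskip
Now write $\tq_{\alpha,\alpha'}=v_\alpha\cdot v_{\alpha'}$. Let $\chi$ be a centered Gaussian process with covariance $\tq^{\,2}/2$, independent of $g$, and set
\[
F(t,s)=\E\log\sum_{\alpha,\sigma}\xi_\alpha e^{\sqrt t\,\sigma g\cdot v_\alpha+\sqrt s\,\chi_\alpha}-\frac t2-\frac s4 .
\]
Then $G_1=\log2+\beta^2/4+F(\beta^2,0)-F(0,\beta^2)$. By (\ref{ibp1}) and Lemma 4,
\[
\partial_sF=-\tfrac14\nu(\tq_{12}^{\,2})\le0,\qquad \partial_tF=-\tfrac12\nu(\sigma^1\sigma^2\tq_{12})\ge2t\,\partial_sF .
\]
Hence $F(t,\beta^4-t^2)$ is nondecreasing for $0\le t\le\beta^2$. When $\beta\le1$ it follows that
\[
F(\beta^2,0)\ge F(0,\beta^4)\ge F(0,\beta^2),
\]
as required.

\smallskip
{\em ii.} The upper bound on $P-I_M$ follows from $I_M\ge P_M$ and (\ref{AL}). Inserting both halves of (\ref{AL}) in (\ref{split}) gives, for all large $n$ and all $M\le n$,
\[
c\,n^{1/12}\le C\big(1+\log n+M^{1/3}+n(P-I_M)\big).
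\]
Take $n=AM^4$, with $A$ a large integer not depending on $M$. This gives $P-I_M\ge c'M^{-11/3}$ for every $M$.

Next, $\limsup_nn^{11/12}d_n>0$. Otherwise the right side of (\ref{transfer}) would be $o(n^{1/12})$, contrary to (\ref{AL}). So there are $c>0$ and arbitrarily large $n$ such that $I_M\le P-2cn^{-11/12}$ for all $M\le n$. By (\ref{hier}), $U_M\ge P-3\beta^2/(2M)$, and this is at least $P-cn^{-11/12}$ once $M\ge3\beta^2n^{11/12}/(2c)$. This proves (\ref{sep}). \qed

\medskip
\noindent{\em A Principle for the Finite Volume\qquad}
For the SK model one can go further by releasing the normalization of the kernel. Allow $\tq_{\alpha,\alpha}=a$ for all $\alpha$, where $a>0$ is any constant. Keep the covariances $\beta^2\tq$ of $\eta_j$ and $\beta^2\tq^{\,2}/2$ of $\kappa$, and define
\[
J_M=\inf_{a,\mu}\Big[G_M(\mu)+\frac{\beta^2}4(a-1)^2\Big].
\]
Clearly $J_M\le I_M$.

\smallskip
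\noindent{\bf Theorem 5}
{\em For the SK model, at every $\beta$, $h$ and $M$,
\begin{equation}\label{relaxed}
P_M\le J_M\le P_M+\frac{1+\log(1+\beta^2M)}{4M}.
\end{equation}
In particular, if $h=0$ and $\beta>1$, there is $c>0$ such that $J_M\le U_M-cM^{-11/12}$ for all large $M$.}

\smallskip
\noindent{\em Proof\quad}
The lower bound is the interpolation of \cite{ASS}, with the diagonal term kept. Take $H^0=K_M(\sigma)+\sqrt M\kappa_\alpha$ and $H^1=\sum_j\eta_{j,\alpha}\sigma_j$. Then $D=-M\beta^2(q_{\sigma,\sigma'}-\tq_{\alpha,\alpha'})^2/2$, and (\ref{ibp1}) gives $G_M-P_M\ge-\beta^2(a-1)^2/4$.

The upper bound uses the familiar fact that a Hopfield model with very many patterns becomes an SK model (see, e.g., \cite{Zhao}). Fix $M$ and $s\in(0,1)$. Give weight $2^{-N}$ to each $\alpha\in\{\pm1\}^N$, and set
\[
\tq_{\alpha,\alpha'}=a\,q_{\alpha,\alpha'},\qquad a=\Big(\frac{sN}{\beta^2M}\Big)^{1/2},\qquad \lambda=\frac{\beta^2a}N .
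\]
Then $N\lambda^2=\beta^2s/M$. We will let $N\to\infty$.

We may take $\eta_{j,\alpha}=\sqrt\lambda\sum_ig_{ij}\alpha_i$, with independent standard Gaussian $g_{ij}$. Summing over $\alpha$ turns the numerator of (\ref{G}) into
\[
\sum_\sigma e^{Y(\sigma)+h\sum_j\sigma_j},\qquad Y(\sigma)=\sum_{i=1}^N\log\cosh(\sqrt\lambda\,g_i\cdot\sigma).
\]
From $\log\cosh y=y^2/2-y^4/12+O(y^6)$ we get $\E Y(\sigma)=M\beta^2(2a-s)/4+o(1)$. Moreover $Y-\E Y$ differs from $\frac\lambda2\sum_i[(g_i\cdot\sigma)^2-M]$ by a term of variance $O(N\lambda^4)=o(1)$. By the central limit theorem it converges in law, with bounded second moments, to the centered Gaussian process of covariance $sM\beta^2q_{\sigma,\sigma'}^2/2$. This process is $\sqrt s\,K_M$. The logarithm of the partition function is Lipschitz in the energies, and by (\ref{ibp1}) its expectation increases with $s$. Hence
\begin{equation}\label{num}
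\E\log(\text{numerator})\le Q_M+\tfrac14M\beta^2(2a-s)+o(1).
\end{equation}

The denominator is $2^{-N}$ times the zero-field SK partition function of $N$ spins at inverse temperature $\sqrt s$. Consider that model at inverse temperature $\sqrt t$, with $t<1$, and let $q$ be its overlap. Apply Lemma 4 to its last spin, with $v_\alpha=N^{-1/2}(\alpha_1,\dots,\alpha_{N-1})$. By symmetry among the sites,
\[
\nu(q^2)-\frac1N\le t\Big[\Big(1-\frac2N\Big)\nu(q^2)+\frac1{N^2}\Big]\le t\,\nu(q^2).
\]
The last step uses $\nu(q^2)=N^{-2}\sum_{i,k}\E\langle\alpha_i\alpha_k\rangle^2\ge1/N$. Thus $N\nu(q^2)\le1/(1-t)$, and (\ref{ibp1}) gives
\begin{equation}\label{den}
\E\log(\text{denominator})\ge\int_0^s\Big(\frac N4-\frac1{4(1-t)}\Big)dt=\tfrac14M\beta^2a^2+\tfrac14\log(1-s).
\end{equation}
The logarithmic term is the finite-size correction found in \cite{ALR}.

When we subtract (\ref{den}) from (\ref{num}) and add $M\beta^2(a-1)^2/4$, the terms in $a$ cancel. Letting $N\to\infty$ gives
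\[
MJ_M\le Q_M+\tfrac14M\beta^2(1-s)-\tfrac14\log(1-s).
\]
The choice $1-s=1/(1+\beta^2M)$ proves (\ref{relaxed}). The last statement follows from (\ref{relaxed}), (\ref{AL}) and (\ref{hier}). \qed

\medskip
\noindent{\em Discussion\qquad}
The question raised in \cite{ASS} has different answers at different orders. At leading order the cascades are optimal, by the Parisi formula. Theorem 1 shows that no other choice of tree or weights improves on them by more than a constant in $MG_M$. In the low-temperature, zero-field SK model, other structures improve $MG_M$ by at least a constant times $M^{1/12}$ for infinitely many $M$. The gain is subextensive, so there is no conflict with ultrametricity of the limiting Gibbs state.

The improving structures are concrete. The proof of (\ref{transfer}) uses only the reservoirs $\mu_{n,M}$ of Lemma 3, so (\ref{sep}) remains true if $I_M$ is replaced by the infimum over these. The gain also does not come from the spin-flip symmetry. For even $f$ and $h=0$, multiplying $\tq_{\alpha,\alpha'}$ by signs $s_\alpha s_{\alpha'}$ leaves $G_M$ unchanged, so (\ref{hier}) covers hierarchical structures with such signs as well.

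Several points remain open. With unit self-overlap we have proved $I_M<U_M$ on a set of upper density one, but not for every large $M$. By Theorem 1, the statement for every large $M$ would follow from the existence of a finite-size exponent $\gamma<1$, whatever its value. The exponents in Theorem 2 come from (\ref{AL}), and we do not claim that they are sharp. For other mixtures and fields, Theorem 1 shows that $I_M<U_M$ for infinitely many $M$ whenever $N(P-P_N)/\log N$ is unbounded. We have not treated infinite mixtures, nor found where the one-spin principle is exact in a nonzero field.

\end{document}
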